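\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
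\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}

\title[Symmetry breaking without classification]{Symmetry breaking for strongly spherical pairs without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-trivial indecomposable strongly spherical pair $(G,H)$, Frahm proved that the multiplicity between spherical principal series of $G$ and $H$ is at least the number of open double cosets of their minimal parabolic subgroups, with equality for generic parameters. We give a short proof that needs neither the classification of such pairs nor any finite-dimensional branching law. It rests on the observation that every non-open orbit in the flag variety contains a fixed point of an explicit split one-parameter subgroup. The proof also covers vector-valued principal series. It yields explicit exceptional hyperplanes, which correct the genericity condition as originally printed.
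\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi$ and $\tau$ be smooth admissible representations of a real reductive group $G$ and of a reductive subgroup $H$. The continuous $H$-maps $\pi\to\tau$ are known as \emph{symmetry breaking operators}, and the first thing to ask is how many there are. Kobayashi--Oshima~\cite{KO13} proved that they form a finite-dimensional space if $(G,H)$ is \emph{strongly spherical}, that is, if minimal parabolic subgroups $P_G\subseteq G$ and $P_H\subseteq H$ have an open double coset in $G$. Frahm~\cite[Theorem A]{Fra23} showed that for spherical principal series the number of open double cosets is a lower bound for the dimension, and is generically equal to it. His proof depends on the classification of strongly spherical pairs. In this paper we derive the theorem directly from the existence of an open double coset.

\subsection*{Statement of the main results}

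Throughout, $G$ is of Harish-Chandra class and $H$ is a reductive subgroup, i.e.\ a closed subgroup with finitely many components which is stable under a Cartan involution. As in \cite{Fra23}, we suppose that $(G,H)$ is strongly spherical, that $\fg\neq\fh$, and that $(\fg,\fh)$ is \emph{indecomposable}: there is no splitting $\fg=\fg_1\oplus\fg_2$ into non-zero ideals with $\fh=(\fh\cap\fg_1)\oplus(\fh\cap\fg_2)$.

Write $P_G=M_GA_GN_G$ and $P_H=M_HA_HN_H$. For $\xi\in\widehat M_G$, $\eta\in\widehat M_H$, $\lambda\in\fa_{G,\CC}^\vee$ and $\nu\in\fa_{H,\CC}^\vee$, smooth normalized induction gives the representations
$$ \pi_{\xi,\lambda}=\Ind_{P_G}^G(\xi\otimes e^\lambda\otimes\mathbf 1),\qquad \tau_{\eta,\nu}=\Ind_{P_H}^H(\eta\otimes e^\nu\otimes\mathbf 1). $$
In Section~\ref{sec:orbits} we arrange that $\fa_H\subseteq\fa_G$, and attach to the pair a compact group $M\subseteq M_G\cap M_H$ and a basis $(\omega_\beta)_{\beta\in\Delta}$ of $\fa_H$. This basis is dual to the set $\Delta$ of positive weights of $\fa_H$ in $\fg/\fh$. Let $\Sigma^+$ be the positive roots and $W$ the Weyl group of $(\fg,\fa_G)$, with longest element $w_0$. We call $(\lambda,\nu)$ \emph{generic} if
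\begin{equation}\label{eq:generic}\tag{G}
 w(\lambda-\rho_G+\mu)(\omega_\beta)\neq(\nu-\rho_H)(\omega_\beta)\qquad\text{for all }w\in W,\ \mu\in\NN\Sigma^+,\ \beta\in\Delta.
\end{equation}
This excludes a locally finite union of complex affine hyperplanes.

\begin{thmalph}[see Corollaries~\ref{cor:lower} and~\ref{cor:upper}]\label{thm:A}
For all $\xi,\eta,\lambda,\nu$,
$$ \dim\Hom_H(\pi_{\xi,\lambda}|_H,\tau_{\eta,\nu})\ \geq\ \#(P_H\backslash G/P_G)_{\rm open}\cdot\dim\Hom_M(\xi^{\tilde w_0},\eta). $$
Equality holds whenever $(\lambda,\nu)$ is generic.
\end{thmalph}

For trivial $\xi$ and $\eta$ the last factor is $1$, and this is Frahm's theorem, with one necessary correction. The condition printed in \cite[(4.1)]{Fra23} asks that the real parts of the two sides of \eqref{eq:generic} differ as linear forms on $\fa_H$, rather than at each $\omega_\beta$. If $\dim\fa_H\leq1$, that condition implies \eqref{eq:generic}. In higher rank it does not suffice for equality: Section~\ref{sec:example} gives a counterexample. The argument in \cite[Section 4.2.2]{Fra23}, like ours, tests the two sides on one vector of $\fa_H$ for each non-open orbit, and so has to exclude hyperplanes as well.

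Both halves of Theorem~\ref{thm:A} come from the following dichotomy.

\begin{thmalph}[see Theorem~\ref{thm:orbits}]\label{thm:B}
The open $P_H$-orbits in $G/P_G$ have compact stabilizers. Every other orbit contains a point fixed by $\exp(\RR\omega_\beta)$ for some $\beta\in\Delta$.
\end{thmalph}

The idea is as follows. Every orbit is represented by an element of $W$ and a vector $v=\sum_{\beta\in\Delta}v_\beta$, and $\omega_\beta$ fixes the corresponding point as soon as $v_\beta=0$. Outside the open Bruhat cell we may also move $v$ by a root group. Since $\Delta$ is linearly independent, such a group can only \emph{translate a single coordinate} $v_\beta$, and so it can move that coordinate to zero.

Given the fixed point, the upper bound is a comparison of eigenvalues of $\omega_\beta$. Given the compact stabilizers, the open orbits carry equivariant kernels for all parameters, and Bernstein's method continues them with the help of a single Jacobian.

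\subsection*{Relation to other work}

The proof in \cite{Fra23} has two structural steps. The first describes stabilizers of non-open orbits. It uses the classification to pass to a symmetric pair, followed by an induction along the Dynkin diagram with several cases. The second finds sufficiently many equivariant matrix coefficients by computing branching laws for each symmetric pair on the list. An alternative to the second step, through the local structure theorem, is indicated in \cite[Remark 2.7]{Fra23}. Here Lemmas~\ref{lem:cell} and~\ref{lem:translation} replace the first step, and the second is not needed. The price is that we obtain no product formula for the kernels. For the multiplicity one pairs, the right-hand side of Theorem~\ref{thm:A} is evaluated in \cite[Lemma 6.3, Proposition 6.4(1)]{Fra23}, so \cite[Theorem B]{Fra23} also follows, without the translation principle.

Several ingredients are borrowed. The description of the open cell in Lemma~\ref{lem:cell} follows Kobayashi--Matsuki~\cite[Section 3]{KM14}, who treat symmetric pairs. The idea of using a root group on the smaller cells is taken from \cite[Section 1.6]{Fra23}; what we add is the translation property and the trace argument in Lemma~\ref{lem:translation}. Section~\ref{sec:lower} applies Bernstein's method~\cite{Ber72} and takes leading coefficients in the manner of Gourevitch--Sahi--Sayag~\cite{GSS19}, who prove general lower bounds for algebraic groups. Section~\ref{sec:upper} uses Bruhat's method~\cite{Bru56}, as does \cite{Fra23}.

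Kuit--Sayag~\cite{KuS22} express generic multiplicities for unimodular algebraic real spherical spaces as sums over certain orbits of maximal rank. Such orbits need not be open in general, so that route still requires a statement like Theorem~\ref{thm:B}.

\subsection*{Structure of the paper}

Section~\ref{sec:orbits} proves Theorem~\ref{thm:B}. Sections~\ref{sec:lower} and~\ref{sec:upper} deduce the two bounds. Apart from basic structure theory and distribution theory, we quote only the classical Facts~\ref{fact:loj} and~\ref{fact:bernstein}. Section~\ref{sec:example} contains the counterexample and is not part of the proof.

\subsection*{Notation}

We include $0$ in $\NN$, and $\NN\Sigma^+$ is the $\NN$-span of $\Sigma^+$. The half sums of positive roots are $\rho_G$ and $\rho_H$. For $w\in W$ we choose a representative $\tilde w$ in the maximal compact subgroup, and put $\xi^{\tilde w}(m)=\xi(\tilde w^{-1}m\tilde w)$.

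\section{The orbits of $P_H$ in the flag variety}\label{sec:orbits}

We introduce linear coordinates on the Bruhat cells of a parabolic subgroup containing both $P_G$ and $P_H$, and use them to find a good point in each $P_H$-orbit (see Theorem~\ref{thm:orbits}).

\subsection{Coordinates}

Let $\theta$ be a Cartan involution preserving $H$ and put $K=G^\theta$. Give $\fg$ the usual inner product $-B(\cdot,\theta\,\cdot)$, with $B$ an invariant form. The orthogonal complement $\fh^\perp$ is stable under $\theta$ and $\Ad(H)$. Non-triviality and indecomposability are used only to ensure that
\begin{equation}\label{eq:faithful}
 \ad:\fh\to\End(\fh^\perp)\quad\text{is injective.}
\end{equation}
Indeed, the kernel $\fg_1$ is an ideal of $\fg$ contained in $\fh$. A complementary ideal $\fg_2$ is non-zero and satisfies $\fh=\fg_1\oplus(\fh\cap\fg_2)$, so $\fg_1=0$.

Choose maximal abelian subspaces $\fa_H\subseteq\fh^{-\theta}$ and $\fa_G\subseteq\fg^{-\theta}$ with $\fa_H\subseteq\fa_G$. Fix $Z_0\in\fa_H$ on which no non-zero weight of $\fa_H$ in $\fg$ vanishes. Let $\fn$ be the sum of the positive eigenspaces of $\ad Z_0$, let $L=Z_G(\fa_H)$, and form the parabolic subgroup $Q=LN$. Minimal parabolic subgroups being conjugate, we may take $\fn_H=\fn\cap\fh$ and $\fn_G\supseteq\fn$, with $M_H=Z_{H\cap K}(\fa_H)$ and $M_G=Z_K(\fa_G)$. Then $Q$ contains $P_G$ and $P_H$, and
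$$ \fn=\fn_H\oplus\fv,\qquad \fv=\fn\cap\fh^\perp=\bigoplus_{\beta\in\Delta}\fv_\beta, $$
where the $\fv_\beta\neq0$ are the weight spaces of $\fa_H$. The map
\begin{equation}\label{eq:N}
 \fn_H\times\fv\to\fn,\qquad (X,v)\mapsto\log(e^Xe^v)
\end{equation}
is $M_HA_H$-equivariant. It is a polynomial bijection with polynomial inverse, since for the grading by $\ad Z_0$ each component of $\log(e^Xe^v)-X-v$ depends only on components of lower degree. Put
$$ \fv^\times=\{v\in\fv:v_\beta\neq0\text{ for all }\beta\},\qquad \Sph=\{v\in\fv:|v_\beta|=1\text{ for all }\beta\}. $$
The \emph{sign changes} $v\mapsto\sum\pm v_\beta$ commute with $M_HA_H$ and permute the connected components of $\fv^\times$, and those of $\Sph$, transitively. Fix a point of $\Sph$ and let $M$ be its stabilizer in $M_G\cap M_H$.

\begin{theorem}\label{thm:orbits}
The group $P_H$ has finitely many orbits in $G/P_G$.
\begin{enumerate}
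\item The open orbits have representatives $g_iP_G$ with $g_i=e^{v^i}\tilde w_0$ and $v^i\in\Sph$, such that $P_H\cap g_iP_Gg_i^{-1}=M$ for every $i$.
\item Every other orbit contains a point $e^v\tilde wP_G$, where $w\in W$, $v\in\fv$ and $v_\beta=0$ for some $\beta\in\Delta$.
\end{enumerate}
\end{theorem}

\subsection{The open Bruhat cell}

Let $\overline P_G=\tilde w_0P_G\tilde w_0^{-1}$ and let $Y=L/(L\cap\overline P_G)$ be the flag variety of $L$. It is connected, because $M_G$ meets every component of $L$. The cell $Q\tilde w_0P_G/P_G$ is open and dense in $G/P_G$, and $(n,l)\mapsto nl\tilde w_0P_G$ identifies it with $N\times Y$. By \eqref{eq:N} its quotient by $N_H$ is $\fv\times Y$. So the $P_H$-orbits in the cell correspond to the $M_HA_H$-orbits in $\fv\times Y$, and open orbits correspond to open orbits.

\begin{lemma}\label{lem:cell}
The set $\Delta$ is a basis of $\fa_H^\vee$, and every $M_HA_H$-orbit in $\fv^\times\times Y$ is a union of connected components. In particular,
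\begin{enumerate}
\item $L=M_H(L\cap\overline P_G)$;
\item each connected component of $\fv^\times$ lies in one $(M_G\cap M_H)A_H$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(G,H)$ is strongly spherical, $M_HA_H$ has an open orbit in the dense invariant subset
$$ \fv^\times\times Y=\RR_{>0}^\Delta\times(\Sph\times Y). $$
Here $A_H$ acts only on the first factor and $M_H$ only on the second. Hence $\Delta$ is linearly independent, and $M_H$ has an open orbit in $\Sph\times Y$. This orbit is compact, so it is a union of components. Applying sign changes, we see that the same is true of every $M_H$-orbit in $\Sph\times Y$, and hence of every $M_HA_H$-orbit in $\fv^\times\times Y$. This gives (1) and (2), because the stabilizer in $M_H$ of the base point of $Y$ is $M_G\cap M_H$.

Finally, an element of $\fa_H$ annihilated by $\Delta$ centralizes $\fh^\perp=\theta\fv\oplus(\fl\cap\fh^\perp)\oplus\fv$, so it is zero by \eqref{eq:faithful}.
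\end{proof}

Let $(\omega_\beta)$ be the basis of $\fa_H$ dual to $\Delta$. If $v_\beta=0$, then $[\omega_\beta,v]=0$ and $\exp(\RR\omega_\beta)$ fixes $e^v\tilde wP_G$. Thus Theorem~\ref{thm:orbits} implies Theorem~\ref{thm:B}. Note also that the eigenvalues of $\ad\omega_\beta$ on $\fh^\perp$ lie in $\{0,\pm1\}$. By \eqref{eq:faithful} all its eigenvalues on $\fg$ are then integers, so the hyperplanes excluded in \eqref{eq:generic} form a locally finite family.

\subsection{Root groups act by translations}

The right action of $N$ on $N_H\backslash N\simeq\fv$ has the following property.

\begin{lemma}\label{lem:translation}
Let $\alpha\in\Sigma^+$ be a simple root with $\fg_\alpha\subseteq\fn$. Then there exist $U\in\fg_\alpha\cup\fg_{2\alpha}$, $\beta\in\Delta$ and a non-zero polynomial map $\zeta:\fv\to\fv_\beta$, independent of the coordinate $v_\beta$, such that
$$ N_He^ve^{tU}=N_He^{v+t\zeta(v)}\qquad(v\in\fv,\ t\in\RR). $$
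\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that $\exp(\RR U)$ acts non-trivially on $N_H\backslash N$ for some $U\in\fg_\alpha\cup\fg_{2\alpha}$. Otherwise $\Ad(N)(\fg_\alpha+\fg_{2\alpha})\subseteq\fn_H$, and therefore
$$ \fg_\alpha+\fg_{2\alpha}\subseteq\fh,\qquad [\fg_\alpha,\fv]\subseteq\fh\cap\fh^\perp=0. $$
Take $0\neq U\in\fg_\alpha$, scaled so that $U$, $Z=[\theta U,U]$ and $-\theta U$ form an $\mathfrak{sl}_2$-triple. The triple lies in $\fh$, and $0\neq Z\in\fa_G\cap\fh=\fa_H$. As $U$ annihilates $\fv$, we have $\beta(Z)\geq0$ for all $\beta\in\Delta$.

Let $\fu$ be the sum of the root spaces for $\Sigma^+\setminus\{\alpha,2\alpha\}$. Since $\alpha$ is simple, the triple preserves $\fu\cap\fh^\perp$, so $\ad Z$ has trace zero on this space. Since $\fv$ is orthogonal to $\fg_\alpha+\fg_{2\alpha}$, we have
$$ \fv\subseteq\fu\cap\fh^\perp\subseteq\fv\oplus\fl. $$
But $Z$ centralizes $\fl$, so the trace equals $\sum_\beta\beta(Z)\dim\fv_\beta$. Hence $\beta(Z)=0$ for all $\beta\in\Delta$, contradicting Lemma~\ref{lem:cell}.

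\textbf{Step 2.} Choose $U\in\fg_\alpha\cup\fg_{2\alpha}$ acting non-trivially, and let $\gamma$ be its $\fa_H$-weight. By \eqref{eq:N} it generates a polynomial vector field $\zeta\neq0$ on $\fv$, and
$$ \Ad(a)\zeta(v)=a^\gamma\zeta(\Ad(a)v)\qquad(a\in A_H). $$
Suppose that the $\fv_\beta$-component of $\zeta$ contains a monomial of degree $k_{\beta'}$ in $v_{\beta'}$, for $\beta'\in\Delta$. Then
$$ \gamma=\beta-\sum_{\beta'\in\Delta}k_{\beta'}\beta'. $$
Since $\gamma$ and all $\beta'$ are positive on $Z_0$, this forces $k_\beta=0$. It follows that $\beta$ is the only member of the basis $\Delta$ with a positive coefficient in $\gamma$, so $\beta$ is the same for all monomials. Thus $\zeta$ takes values in $\fv_\beta$ and does not depend on $v_\beta$. The flow of such a vector field is $v\mapsto v+t\zeta(v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbits}}

By the Bruhat decomposition, every orbit lies in a cell $Q\tilde wP_G/P_G$. Multiplying $w$ on the left by an element of the Weyl group of $L$, we may assume that $w\Sigma^+$ contains no positive root of $\fl$. Then $L\cap\overline P_G$ fixes $\tilde wP_G$, and Lemma~\ref{lem:cell}(1) gives
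$$ Q\tilde wP_G=M_HN\tilde wP_G=P_H\exp(\fv)\tilde wP_G. $$
So the orbit contains a point $e^v\tilde wP_G$, and $v$ may be moved by $(M_G\cap M_H)A_H$. By Lemma~\ref{lem:cell}(2) this group has finitely many orbits in $\fv^\times$. The same then holds in $\fv$, which is the union of the images of $\fv^\times$ under the coordinate projections. This proves finiteness.

By Lemma~\ref{lem:cell} the orbit is open precisely when $w=w_0$ and $v\in\fv^\times$. In that case $v$ can be moved to a sign change of the chosen point of $\Sph$. An element $nam\in N_HA_HM_H$ fixes $e^v\tilde w_0P_G$ if and only if $n=1$, $m\in M_G$ and $\Ad(am)v=v$, as one sees in $N\times Y$. Comparing the norms of the $v_\beta$ gives $a=1$, so the stabilizer is $M$. This proves (1).

For (2), only the case $v\in\fv^\times$, $w\neq w_0$ remains. Since $w\Sigma^+\neq-\Sigma^+$, some simple root $\alpha$ belongs to $w\Sigma^+$. It is not a root of $\fl$, so Lemma~\ref{lem:translation} provides $U$, $\beta$ and $\zeta$, and $\exp(\RR U)$ fixes $\tilde wP_G$. We are free to move $v$ within its component of $\fv^\times$. First arrange that $\zeta(v)\neq0$. Then, changing only $v_\beta$, arrange that $v_\beta=-t\zeta(v)$ with $t=1$ or $t=-1$. The orbit contains $e^{v+t\zeta(v)}\tilde wP_G$, and the $\beta$-coordinate of $v+t\zeta(v)$ is zero.\qed

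\section{Lower bounds -- Continuation from the open orbits}\label{sec:lower}

We write down the equivariant kernels on the open double cosets and extend them meromorphically to $G$ (see Theorem~\ref{thm:continuation}).

\subsection{Distribution kernels}

Fix $(\xi,V_\xi)$ and $(\eta,V_\eta)$, and abbreviate $s=(\lambda,\nu)$. By Frobenius reciprocity, $\Hom_H(\pi_{\xi,\lambda}|_H,\tau_{\eta,\nu})$ is the space of continuous $P_H$-maps
\begin{equation}\label{eq:ell}
 \ell:\pi_{\xi,\lambda}\to\eta\otimes e^{\nu+\rho_H}\otimes\mathbf 1.
\end{equation}
Writing $\ell(f)=\int_Ku(k)f(k)\,dk$ identifies it with the space $\cD'(G)_s$ of generalized functions $u$ on $G$, with values in $\Hom(V_\xi,V_\eta)$, such that
\begin{equation}\label{eq:equivariance}
 u(m'a'n'gman)=(a')^{\nu+\rho_H}a^{\lambda-\rho_G}\,\eta(m')u(g)\xi(m)
\end{equation}
for $m'a'n'\in P_H$ and $man\in P_G$ (cf.\ \cite[Proposition 3.2]{KS15}).

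Let $G'$ be the union of the open double cosets. On $G'$, a solution of \eqref{eq:equivariance} is smooth by homogeneity and is determined by its values at the $g_i$. By Theorem~\ref{thm:orbits}(1), these values are arbitrary elements of $\Hom_M(\xi^{\tilde w_0},\eta)$. For every $s$, the space of solutions on $G'$ therefore has dimension
\begin{equation}\label{eq:r}
 r=\#(P_H\backslash G/P_G)_{\rm open}\cdot\dim\Hom_M(\xi^{\tilde w_0},\eta).
\end{equation}
Fix $i$ and $T\in\Hom_M(\xi^{\tilde w_0},\eta)$. Let $u_s$ be the solution on $G'$ with $u_s(g_i)=T$ which vanishes on the other open double cosets. It is holomorphic in $s$.

\begin{theorem}\label{thm:continuation}
There is a family $\widetilde u_s\in\cD'(G)_s$, meromorphic on $\fa_{G,\CC}^\vee\times\fa_{H,\CC}^\vee$, whose restriction to $G'$ is $u_s$.
\end{theorem}

We first draw the consequence for multiplicities.

\begin{corollary}\label{cor:lower}
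$\dim\cD'(G)_{s_0}\geq r$ for every $s_0$.
\end{corollary}

\begin{proof}
Varying $i$ and $T$, we get families $\widetilde u^1_s,\ldots,\widetilde u^r_s$ whose restrictions to $G'$ are holomorphic and linearly independent for every $s$. Restrict them to a line $s=s_0+zs_1$ on which a common local denominator does not vanish identically. Let $\cR=\CC\{z\}$ be the ring of convergent power series and put
$$ \cL=\Big\{c\in\cR^r:\ \textstyle\sum_jc_j(z)\widetilde u^j_{s_0+zs_1}\text{ is holomorphic at }z=0\Big\}. $$
This module contains $z^k\cR^r$ for some $k$, so it is free of rank $r$. Evaluating the sum at $z=0$ maps $\cL$ to $\cD'(G)_{s_0}$. If $c$ lies in the kernel, then restriction to $G'$ gives $c(0)=0$, and hence $c/z\in\cL$. So the $r$-dimensional space $\cL/z\cL$ embeds into $\cD'(G)_{s_0}$.
\end{proof}

\subsection{The Jacobian}

Let $d=\dim G/P_G$. Consider the $d$-tuples in $\fp_H$ formed by a fixed basis of $\fa_H\oplus\fn_H$ followed by a subset $I$ of a fixed orthonormal basis of $\fm_H$. Apply $\Ad(g)^{-1}$ to such a tuple, project to $\fg/\fp_G\simeq\RR^d$, and call the determinant $J_I(g)$. Put
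$$ F=\sum_IJ_I^2. $$
An element $m'a'n'\in P_H$ acts on the ideal $\fa_H\oplus\fn_H$ with determinant $\pm(a')^{2\rho_H}$, and it acts orthogonally on the quotient $\fm_H$. An element $man\in P_G$ acts on $\fg/\fp_G$ with determinant $\pm a^{-2\rho_G}$. Hence
$$ F(m'a'n'gman)=(a')^{-4\rho_H}a^{4\rho_G}F(g). $$
Moreover, $F(g)\neq0$ exactly when the map $\fp_H\to\fg/\Ad(g)\fp_G$ is surjective and its restriction to $\fa_H\oplus\fn_H$ is injective. By Theorem~\ref{thm:orbits}(1) this means $g\in G'$. After scaling $F$ so that $F(g_i)=1$, we have
\begin{equation}\label{eq:shift}
 G'=\{F\neq0\},\qquad Fu_s=u_{s+\kappa},\qquad\text{where }\kappa=(4\rho_G,-4\rho_H).
\end{equation}

Fix $g_0\in G$ and substitute $g=g_0e^x$, with $x\in\overline\fn_G\simeq\RR^d$. We call the ball $|x|<1$ a \emph{chart}; finitely many charts cover $G/P_G$. Since $\Ad(g)^{-1}$ is polynomial in $x$, so is $F$. To control $u_s$ near the zeros of $F$ we use {\L}ojasiewicz's inequality in the following form.

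\begin{fact}[{see \cite[Proposition 2.6.4]{BCR98}}]\label{fact:loj}
Let $F$ be a real polynomial on $\RR^d$ and $\phi$ a continuous semialgebraic function on $\{F\neq0\}$. Then $F^k\phi$ extends continuously to $\RR^d$ for some $k\in\NN$.
\end{fact}

\begin{lemma}\label{lem:chart}
On the subset $\{F\neq0\}$ of a chart the following hold.
\begin{enumerate}
\item $F\,\partial u_s/\partial x_j=R_j(s,x)u_s$, where $R_j$ is a polynomial with values in $\End(\Hom(V_\xi,V_\eta))$.
\item For every bounded set $\cB$ of parameters there is $k$ such that $F^ku_s$ is bounded, uniformly for $s\in\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $Z\in\fp_H$ write $\Ad(g)^{-1}Z=Z^-(x)+Z^+(x)\in\overline\fn_G\oplus\fp_G$. Both terms are polynomial in $x$. Differentiating \eqref{eq:equivariance} shows that the right derivative of $u_s$ along $Z^-(x)$ has the form $R(s,x)u_s$ with $R$ polynomial. Now $\partial/\partial x_j$ is the right derivative along a vector $X_j(x)\in\overline\fn_G$ which is polynomial in $x$. By Cramer's rule each $J_IX_j$, and hence $FX_j$, is a combination of vectors $Z^-(x)$ with polynomial coefficients.

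(2) For $g\in G'$ let $e^X$ be the $N$-coordinate of $gP_G\in N\times Y$, and define $v\in\fv^\times$ by $e^X\in N_He^v$. The fixed points of $\exp(\RR Z_0)$ in $N\times Y$ form the set $\{1\}\times Y$. So $X$ is the unique solution in $\fn$ of the polynomial condition $\Ad(g^{-1}e^X)Z_0\in\fp_G$. Consequently
$$ \phi=2+|X|+\sum_{\beta\in\Delta}\big(|v_\beta|+|v_\beta|^{-1}\big) $$
is a continuous semialgebraic function of $x$ on $\{F\neq0\}\subseteq\RR^d$.

If $g=n'a'm'g_iman$, then $v=\Ad(a'm')v^i$, and therefore
$$ (a')^\beta=|v_\beta|\quad(\beta\in\Delta),\qquad e^{-X}g\in K\,(\tilde w_0^{-1}a'\tilde w_0)a\,N_G. $$
The first relation gives $|\log a'|=O(\log\phi)$. The logarithm of the Iwasawa $A_G$-component of $e^{-X}g$ is bounded by the distance from $K$ to $e^{-X}gK$ in $G/K$, which is $O(\log(2+|X|))$ on the chart. So the second relation gives $|\log a|=O(\log\phi)$. By \eqref{eq:equivariance}, $\|u_s\|$ is bounded by a fixed power of $\phi$ for $s\in\cB$, and Fact~\ref{fact:loj} applies.
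\end{proof}

\subsection{Meromorphic continuation}

The remaining input is Bernstein's finiteness theorem.

\begin{fact}[{see \cite{Ber72} or \cite[Chapter 1]{Bjo79}}]\label{fact:bernstein}
Let $\cM$ be a module over the Weyl algebra in $d$ variables over a field $\KK$ of characteristic zero. Suppose that $\cM$ is an increasing union of subspaces $\cM_k$ with $x_j\cM_k+\partial_j\cM_k\subseteq\cM_{k+1}$ for all $j$, and with $\dim_\KK\cM_k=O(k^d)$. Then $\cM$ has finite length.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:continuation}]
Work in a chart, and let $\KK$ be the field of rational functions of $s$. Take an integer $c$ larger than the degrees in $x$ of $F$ and of all $R_j$. Let $\cM_k$ be the $\KK$-span of the functions $q(x)F(x)^{-k}f_s(x)$ on $\{F\neq0\}$, where $q$ is a polynomial of degree at most $ck$ and $f_s$ is a matrix entry of $u_s$. By Lemma~\ref{lem:chart}(1), Fact~\ref{fact:bernstein} applies to $\bigcup_k\cM_k$. For each entry $f_s$, the decreasing submodules generated by $F^kf_s=f_{s+k\kappa}$ therefore stabilize. Clearing denominators and shifting $s$, we obtain
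\begin{equation}\label{eq:bernstein}
 b(s)f_s=D(s)f_{s+\kappa}\qquad\text{on }\{F\neq0\},
\end{equation}
with a polynomial $b\neq0$ and a differential operator $D(s)$ in $x$ whose coefficients are polynomial in $(s,x)$.

Extend $f_s$ by zero over $\{F=0\}$, and let $\cB$ be an open ball of parameters. Let $l$ be the order of $D$. By Lemma~\ref{lem:chart}, for large $k$ all derivatives of $F^kf_s$ of order at most $l$ are $O(F^2)$, uniformly for $s\in\cB$. So $f_{s+k\kappa}$ is of class $C^l$ on the whole chart, is holomorphic in $s\in\cB$ as a distribution, and satisfies the shifted identity \eqref{eq:bernstein} everywhere. It follows that
$$ \widetilde f_s=\frac{D(s)}{b(s)}\,\frac{D(s+\kappa)}{b(s+\kappa)}\cdots\frac{D(s+(k-1)\kappa)}{b(s+(k-1)\kappa)}\,f_{s+k\kappa}\qquad(s\in\cB) $$
does not depend on $k$ for $k$ large. As $\cB$ is arbitrary, this defines a meromorphic family of distributions for all $s$. It restricts to $f_s$ on $\{F\neq0\}$.

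On the open set of parameters $\cB+k\kappa$, with $k$ large, these families are the entries of the continuous function $u_s$ in each of finitely many charts covering $G/P_G$. There they glue to a solution of \eqref{eq:equivariance} on $G$. By the identity theorem they do so for all $s$.
\end{proof}

\section{Upper bounds -- Eigenvalues at a fixed point}\label{sec:upper}

We use the fixed points from Theorem~\ref{thm:orbits}(2) to show that, generically, no kernel is supported on the non-open orbits.

\begin{theorem}\label{thm:injective}
If $s=(\lambda,\nu)$ satisfies \eqref{eq:generic}, then restriction to $G'$ is injective on $\cD'(G)_s$.
\end{theorem}

Together with \eqref{eq:r} and Corollary~\ref{cor:lower}, this completes the proof of Theorem~\ref{thm:A}:

\begin{corollary}\label{cor:upper}
If $(\lambda,\nu)$ satisfies \eqref{eq:generic}, then $\dim\Hom_H(\pi_{\xi,\lambda}|_H,\tau_{\eta,\nu})=r$.
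\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Realize $\pi_{\xi,\lambda}$ on the smooth sections of the bundle $\cV$ over $G/P_G$ associated with $\xi\otimes e^{\lambda+\rho_G}\otimes\mathbf 1$. Suppose that $\ell\neq0$ is a map as in \eqref{eq:ell} which vanishes on the open orbits. Its support is a finite union of non-open orbits. By Baire's theorem one of them, $O$, is open in the support, and hence is a locally closed submanifold.

Near $O$, the distribution $\ell$ is supported on $O$. Its transversal order $k$ is locally finite, and is constant along $O$ by equivariance. Restricting $\ell$ to sections which vanish to order $k$ along $O$ gives a non-zero equivariant functional on $C_c^\infty(O,\cV\otimes\Sym^k\cN^*)$, where $\cN^*$ is the conormal bundle. As $O$ is homogeneous, this functional is integration against a smooth invariant section. The value of that section at any $y\in O$ is a non-zero map
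\begin{equation}\label{eq:symbol}
 \cV_y\otimes\Sym^k\cN_y^*\otimes|\det T_yO|\ \longrightarrow\ \eta\otimes e^{\nu+\rho_H}\otimes\mathbf 1
\end{equation}
which commutes with the stabilizer of $y$ in $P_H$. Here $|\det T_yO|$ is the character given by the absolute determinant on the tangent space.

By Theorem~\ref{thm:orbits}(2) we may take $y=gP_G$ with $g=e^v\tilde w$ and $v_\beta=0$. Then $\omega=\omega_\beta$ lies in $\fs=\fp_H\cap\Ad(g)\fp_G$, and $\Ad(g)^{-1}\omega=w^{-1}\omega\in\fa_G$. Put $\Gamma=\{w\mu(\omega):\mu\in\NN\Sigma^+\}$. We compute the action of $\omega$ on the three factors in \eqref{eq:symbol}.
\begin{itemize}
\item On $\cV_y$ it acts by the scalar $w(\lambda+\rho_G)(\omega)$.
\item Its eigenvalues on $\Sym^k\cN_y^*$ lie in $\Gamma$, because $\cN_y^*\subseteq(\fg/\Ad(g)\fp_G)^*\simeq\Ad(g)\fn_G$.
\item Its eigenvalues on $\Ad(g)\fp_G$ lie in $\Gamma$ and add up to $2w\rho_G(\omega)$, so its trace on $\fs$ lies in $2w\rho_G(\omega)-\Gamma$. Hence its trace on $T_yO=\fp_H/\fs$ lies in $2\rho_H(\omega)-2w\rho_G(\omega)+\Gamma$.
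\end{itemize}
On the target of \eqref{eq:symbol} it acts by $(\nu+\rho_H)(\omega)$. Comparing the two sides gives
$$ (\nu-\rho_H)(\omega)\in w(\lambda-\rho_G)(\omega)+\Gamma, $$
which contradicts \eqref{eq:generic}.
\end{proof}

\section{An example: the genericity condition for $(\GL(3,\RR),\GL(2,\RR))$}\label{sec:example}

In our notation, condition (4.1) of \cite{Fra23} reads
\begin{equation}\label{eq:printed}
 w(\Re\lambda-\rho_G+\mu)|_{\fa_H}\neq\Re\nu-\rho_H\qquad\text{for all }w\in W,\ \mu\in\NN\Sigma^+.
\end{equation}
We show that it cannot replace \eqref{eq:generic}, even for trivial $\xi$ and $\eta$.

Embed $H=\GL(2,\RR)$ as the upper left block of $G=\GL(3,\RR)$ and take $Z_0=\diag(2,1,0)$. Then $P_G$ and $P_H$ are upper triangular, $\fv=\RR E_{13}\oplus\RR E_{23}$, and the $\omega_\beta$ are $E_{11}$ and $E_{22}$. The diagonal matrices in $H$ act transitively on $\fv^\times$, so there is exactly one open double coset.

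Put $\Psi=g_{11}g_{22}-g_{12}g_{21}$ and consider the measures
$$ u_1=\delta(g_{31})\,|g_{21}|^{1/2}\,|g_{32}\Psi|^{3/2},\qquad u_2=\delta(g_{21})\,|g_{31}|^{1/2}\,|g_{22}\Psi|^{3/2} $$
on $G$. They are non-zero and have different supports, so they are linearly independent. Both are left $N_H$-invariant. They are also right $N_G$-invariant, since $N_G$ changes $g_{j2}$ only by a multiple of $g_{j1}$. Under $g\mapsto\diag(d_1,d_2,1)\,g\,\diag(c_1,c_2,c_3)$, both are multiplied by $|d_1|^{3/2}|d_2|^2|c_1||c_2|^3$. Hence both satisfy \eqref{eq:equivariance} with
$$ \lambda-\rho_G=(1,3,0),\qquad \nu+\rho_H=(\tfrac32,2), $$
and the multiplicity at these parameters is at least $2$.

However, $\nu-\rho_H=(\frac12,3)$, while the left-hand side of \eqref{eq:printed} always lies in $\ZZ^2$. So \eqref{eq:printed} holds. Condition \eqref{eq:generic} fails, as it must: take $w=1$, $\mu=0$ and $\omega_\beta=E_{22}$.

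At these parameters two exponents of the explicit kernel in \cite[Section 7]{Fra23} equal $-1$. The behavior of that kernel along subspaces of codimension two is studied by Ditlevsen--Frahm~\cite{DF24}.

\end{document}
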